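# On the Communication Complexity of Monitoring Entropy and Fractional Frequency Moments of Distributed Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, the communication needed to monitor the Shannon entropy of an insertion-only stream spread over $k$ sites. For a $(1\pm\epsilon)$-approximation at all times, it is $\tilde\Theta(k+1/\epsilon^2)$ bits. The best previous protocol known to us uses $\tilde O(k/\epsilon^2+\sqrt k/\epsilon^3)$ bits. For example, when $k=10^4$ and $\epsilon=10^{-2}$, these expressions differ by a factor of $10^4$, ignoring constants and logarithms.

We also settle the $\alpha$th frequency moment for every fixed $0<\alpha<2$ with $\alpha\ne1$. Its complexity is $\tilde\Theta\left(k+k^{|1-\alpha|}/\epsilon^2\right)$. For $\alpha<1$ we prove both the upper and the lower bound. For $1<\alpha<2$ our protocol matches a lower bound of Woodruff and Zhang.

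The protocols are built on **Compressed Counting (CC)**, Li's method of maximally skewed stable random projections. A CC counter $x_j$ is non-negative, so $e^{-x_j}$ is a probability. We arrange for it to be the probability that *no site ever mentions counter $j$*. The estimate is then read from the fraction of unmentioned counters, and no counter value is transmitted.

## 1 Introduction

Many data streams are observed in several places at once, and the main cost of summarizing them is communication. The *distributed monitoring* model of Cormode, Muthukrishnan and Yi [9] captures this cost.

There are $k\ge2$ sites, each with a private channel to a coordinator. At most $m$ items from $\{1,\dots,D\}$ arrive one at a time, each at one site. Let $A^s_t[i]$ count the copies of item $i$ seen by site $s$ up to time $t$, and let
$$A_t[i]=\sum_{s=1}^kA_t^s[i].$$
The stream is fixed in advance, the sites have no clock, and messages are delivered before the next arrival. With probability at least $0.9$, the coordinator must hold a $(1\pm\epsilon)$-approximation of a given statistic of $A_t$ at every time $t$, where $\epsilon\le1/2$. The cost is the total number of bits sent.

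In the *one-shot* version, the sites already hold their vectors. The coordinator starts every exchange and answers once. Our upper bounds hold for monitoring, and our lower bounds hold in both versions.

### 1.1 Entropy, Moments, and Communication Complexity

The statistics of interest are
$$F_{(\alpha)}=\sum_iA_t[i]^\alpha,\qquad H=-\sum_i\frac{A_t[i]}{F_{(1)}}\ln\frac{A_t[i]}{F_{(1)}}.$$
The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $L=\ln(mDk/\epsilon)$ and constants depending on $\alpha$. Lower bounds assume that $m$ and $D$ are at least suitable polynomials in $k/\epsilon$. The table omits logarithmic factors.

| Statistic | Previous upper bound | Previous lower bound | This paper (tight) |
|---|---|---|---|
| $H$ | $k/\epsilon^2+\sqrt k/\epsilon^3$ | $k+1/\epsilon^2$ | $k+1/\epsilon^2$ |
| $F_{(\alpha)}$, $0<\alpha<1$ | $k/\epsilon^2$ | $k+1/\epsilon^2$ | $k+k^{1-\alpha}/\epsilon^2$ |
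| $F_{(\alpha)}$, $1<\alpha<2$ | $k+k^{\alpha-1}\mathrm{poly}(1/\epsilon)$ | $k+k^{\alpha-1}/\epsilon^2$ | $k+k^{\alpha-1}/\epsilon^2$ |

The cases $\alpha=0$ [9, 20, 21], $\alpha=1$ [13] and $\alpha\ge2$ [12, 20] were already understood. The table therefore supplies the remaining non-negative exponents.

### 1.2 Some Applications of Distributed Monitoring

An attack on a network may look ordinary at each router and still change the entropy of the combined traffic. This application motivated the earlier entropy protocols [1, 6]. Additive estimates of entropy also give additive estimates of conditional entropy and mutual information. Concave statistics such as $\sum_i\sqrt{A_t[i]}$ and $\sum_i\ln(1+A_t[i])$ are used to limit the influence of very frequent items [8].

### 1.3 Previous Algorithms and Lower Bounds

- **Entropy.** Arackaparambil, Brody and Chakrabarti [1] gave a protocol with cost $\tilde O(k/\epsilon^3)$. Chen and Zhang [6] obtained $\tilde O(k/\epsilon^2+\sqrt k/\epsilon^3)$. Woodruff and Zhang [20] proved an $\tilde\Omega(k/\epsilon^2)$ lower bound for inputs with deletions.

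  *Comment.* That lower bound left the insertion-only case open. Theorem 2 shows that it fails there.

- **Moments below one.** Linear sketches solve the one-shot problem with $\tilde O(1/\epsilon^2)$ bits per site; see Jayaram and Woodruff [14]. Cohen [8] reduced concave statistics to distinct counting through Laplace transforms. Pettie and Wang [18] developed such reductions for general Lévy processes. Combined with [9], these reductions give $\tilde O(k/\epsilon^2)$ for monitoring.

  *Comment.* Our one-bit counters are a form of this reduction. What we add is that most sites can stay silent on most counters, together with a matching lower bound.

- **Moments above one.** The bounds in the last row of the table are from [20]. For $\alpha\ge2$, the cost $\tilde O(k^{\alpha-1}/\epsilon^2)$ was reached in the one-shot model by Esfandiari et al. [10], and for monitoring by Huang et al. [12].

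  *Comment.* Woodruff, Xie and Zhou [19] very recently announced tight bounds for distributed norm estimation. We have not made a full comparison with that preprint, and we claim no priority for the one-shot case $1<\alpha<2$.

## 2 The Proposed Algorithm

We treat every statistic $F=\sum_if(A_t[i])$ in which $f$ is a *Bernstein function*:
$$f(x)=bx+\int_{(0,\infty]}\left(1-e^{-\tau x}\right)\Lambda(d\tau).\tag{1}$$
Here $b\ge0$ and $\Lambda$ is a measure with $\int\min(1,\tau)\,\Lambda(d\tau)<\infty$. Such an $f$ is concave and non-decreasing, with $f(0)=0$. We scale it so that $f(1)=1$.

The cost depends on how much $f$ can grow when one frequency is split among the sites:
$$\kappa_f=\max\left\{\frac{f(y_1)+\dots+f(y_k)}{f(y_1+\dots+y_k)}\ :\ y_s\in\mathbb Z_{\ge0},\ 1\le\sum_sy_s\le m\right\}.$$
By concavity, $\kappa_f\le k^{1-\alpha}$ when $f(x)=x^\alpha$ and $\alpha\le1$.

Fix a scale $M$ and a number $K$ of counters. The sites share i.i.d. variables $r_{ij}\in[0,\infty]$, for $i\le D$ and $j\le K$, with
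$$E\,e^{-xr_{ij}}=e^{-f(x)/(16M)}\qquad(x>0).\tag{2}$$
The protocol at this scale has two rules.

1. When item $i$ arrives at a site, the site considers each index $j$ that it has not yet reported. It reports $j$ with probability $1-e^{-r_{ij}}$, using a fresh coin.
2. The coordinator records the fraction $U$ of indices that no site has reported. Its estimate is
$$\hat F_M=-16M\ln\max\{U,\,1/4\}.\tag{3}$$

**Theorem 1.** *For every $f$ of the form (1), the statistic $F$ can be monitored with $\tilde O(k+\kappa_f/\epsilon^2)$ bits. In particular, $F_{(\alpha)}$ can be monitored with $\tilde O(k+k^{1-\alpha}/\epsilon^2)$ bits for $0<\alpha\le1$.*

**Proof:** See Appendix B.

### 2.1 Review of Maximally Skewed Projections

Li's Compressed Counting [15, 16] keeps counters $x_j=\sum_ir_{ij}A_t[i]$ whose coefficients are maximally skewed $\alpha$-stable variables. For $\alpha<1$ these variables are positive. They can be normalized so that $Ee^{-xZ}=e^{-x^\alpha}$. Hence $r_{ij}=(16M)^{-1/\alpha}Z_{ij}$ satisfies (2) for $f(x)=x^\alpha$. Variables satisfying (2) exist for every Bernstein function [22].

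The estimator of [16] averages the rapidly decreasing function $x_j^{-\alpha/(1-\alpha)}$. Positivity of the counters gives this average an explicit mean and a bounded relative variance. We keep the same design and use the function $e^{-x_j}$.

### 2.2 The Intuition Behind the Proposed Algorithm

The exponential factors over arrivals, wherever they occur. Given the $r_{ij}$, the probability that nobody reports $j$ is therefore exactly $e^{-x_j}$. One bit at the coordinator is an unbiased estimate of this quantity, and $\tilde O(1/\epsilon^2)$ such bits suffice.

A site reports $j$ with probability at most its own local statistic divided by $16M$. At the right scale, these probabilities add up to at most $\kappa_f$ over all sites. A transmitted linear sketch would instead cost $k$ messages per counter.

The right scale is found by running all scales and shutting down those that have become too small.

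**Lemma 1.** *Suppose $F(0)=0$, $F(1)=1$, $F(t)\le m^2$, and $F(t)\le F(t+1)\le4F(t)$ for $t\ge1$. Suppose that for every power of two $M$ with $1\le M<2m^2$ there is a protocol with the following properties.*

1. *It outputs $0$ on the empty stream. With probability at least $1-\delta$, it satisfies $|\hat F_M-F|\le\epsilon M/2$ at all times when $F\le16M$.*
2. *Up to the last such time, it sends at most $B$ bits in expectation.*

*Then there is a protocol that, on an event $\mathcal G$ of probability $1-O(\delta\log m)$, is within a factor $1\pm\epsilon$ at all times. Its cost satisfies $E[\mathrm{cost}\cdot\mathbf 1_{\mathcal G}]=\tilde O(B+k)$.*

**Proof:** See Appendix A.

### 2.3 Shannon Entropy

For entropy we take the jump measure $\tau^{-2}d\tau$ of the maximally skewed $1$-stable law and discard its smallest jumps. The connection between this law and entropy is due to Clifford and Cosma [7]. The resulting $f(x)$ is close to $x\ln(1/x)$ plus a multiple of $x$, and its ratio $\kappa_f$ is only logarithmic.

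**Theorem 2.** *The entropy $H$ can be monitored within a factor $1\pm\epsilon$ using $\tilde O(k+1/\epsilon^2)$ bits. The same bound holds for additive error $\epsilon$.*

**Proof:** See Appendix C.

## 3 The Lower Bounds

The splitting ratio is also necessary, for every function on which it is large.

**Theorem 3.** *There are absolute constants $c,C>0$ with the following property. Let $f$ be concave and non-decreasing with $f(0)=0<f(1)$. Let $y\ge1$ be an integer, and put $\kappa=kf(y)/f(ky)$. Assume*
$$\kappa\ge C,\qquad\epsilon\le c,\qquad D\ge C/\epsilon^2,\qquad m\ge Cyk/\epsilon^2.$$
*Then estimating $\sum_if(A[i])$ requires $\Omega(k+\kappa/\epsilon^2)$ bits.*

*Moreover, for all $k\ge2$ and all small $\epsilon$:*

- *$F_{(\alpha)}$ requires $\Omega(k+k^{1-\alpha}/\epsilon^2)$ bits for fixed $0<\alpha<1$;*
- *$H$ requires $\Omega(k+1/\epsilon^2)$ bits for additive error, and $\tilde\Omega(k+1/\epsilon^2)$ bits for relative error.*

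**Proof:** See Appendix E.

The parameters in Theorems 1 and 3 agree, because $\kappa_f\le2\max_{y\le m}kf(y)/f(ky)$. To see this, write $x=\sum_sy_s$.

- If $x\ge k$, put $y=\lfloor x/k\rfloor$. Then $\sum_sf(y_s)\le kf(x/k)\le2kf(y)$ and $f(x)\ge f(ky)$.
- If $x<k$, then $\sum_sf(y_s)\le xf(1)$ and $f(x)\ge xf(k)/k$.

In the hard instance, a few items are held by about half of the sites, and many items are held by a single site. A site cannot tell which of its items are of which kind. This construction is adapted from the distinct-elements bounds of [20, 21].

We need to show that the number of single-site items stays uncertain on the scale of its standard deviation. The following two-party inequality does this.

**Lemma 2.** *Let $(X_u,Y_u)$, $u\le N$, be i.i.d. on $\{0,1\}^2$ with law $\mu$. Assume that every value of $\mu$ is at least $\mu_{\min}>0$, and that $\mu(0,0),\mu(0,1),\mu(1,1)\ge\nu/2$. Let $\Pi$ be a discrete random variable with*
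$$\Pr(\Pi=\pi\mid X=x,Y=y)=a_\pi(x)\,b_\pi(y)$$
*for non-negative functions $a_\pi,b_\pi$. Then $Z=\sum_uX_u(1-Y_u)$ satisfies*
$$E\,\mathrm{Var}(Z\mid\Pi,Y)\ \ge\ \frac{\mu_{\min}}4\left(N-2\sqrt{2N\,\mathcal H(\Pi)/\nu}\right),$$
*where $\mathcal H$ denotes the entropy of a random variable in nats.*

**Proof:** See Appendix D.

The proof borrows the conditioning of Barak et al. [3] and the cut-and-paste idea of Bar-Yossef et al. [2]. It can be viewed as a variance analogue of the tensorization argument of Hadar et al. [11].

## 4 The Extension to $1<\alpha<2$

For $\alpha>1$, a maximally skewed stable variable takes both signs. Its jumps are still positive, with intensity $\tau^{-1-\alpha}d\tau$, so we apply the exponential to each jump separately. We also let a site speak less often about an item that it has rarely seen. Sampling according to local frequency is also used in [12].

Put $\beta=\alpha/2$, and fix an integer $\ell>\alpha/(1-\beta)$, so that $\ell\ge3$. For a large constant $C$ depending on $\alpha$, let
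$$\lambda=\frac{C}{\epsilon^2M},\qquad\tau_0=\frac{\epsilon}{Cm},\qquad c_0=\int_0^\infty(1-e^{-u})^\ell u^{-1-\alpha}\,du.$$
The protocol at scale $M$ is as follows.

1. Using shared randomness, give each item an independent Poisson process of jumps $\tau\ge\tau_0$ with intensity $\lambda\tau^{-1-\alpha}d\tau$.
2. For each item $i$, jump $\tau$ and index $a\le\ell$, the coordinator keeps a number $W_{i,\tau,a}$, initially $1$.
3. Write $z=1-e^{-\tau}$. When a site sees its $c$th copy of $i$, then independently for each pair $(\tau,a)$ it reports $(i,\tau,a,c)$ with probability
$$\pi_c=z\min\{1,(kzc)^\beta\}.$$
On receiving the report, the coordinator multiplies $W_{i,\tau,a}$ by $1-z/\pi_c$.

The estimate is
$$\hat F_M=\frac1{\lambda c_0}\sum_{i,\tau}\ \prod_{a=1}^\ell\left(1-W_{i,\tau,a}\right).\tag{4}$$
Jumps that were never reported contribute zero.

**Theorem 4.** *For fixed $1<\alpha<2$, the moment $F_{(\alpha)}$ can be monitored with $\tilde O(k+k^{\alpha-1}/\epsilon^2)$ bits.*

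**Proof:** See Appendix F.

Woodruff and Zhang [20] proved that, for fixed $\alpha>1$, even a one-shot $(1\pm\epsilon)$-approximation needs $\tilde\Omega(k^{\alpha-1}/\epsilon^2)$ bits. Together with the $\Omega(k)$ bound in Appendix E, this shows that Theorem 4 is tight.

## 5 Conclusion

Non-negativity, which Compressed Counting exploited to reduce variance, also reduces communication. It lets the sites sample a projection collectively without computing it. The resulting costs are $\tilde\Theta(k+1/\epsilon^2)$ for entropy and $\tilde\Theta(k+k^{|1-\alpha|}/\epsilon^2)$ for moments of fixed order $\alpha\ne1$.

We have not optimized the logarithmic factors. Our guarantees do not cover streams that adapt to the coordinator's answers.

## Appendix A. Proof of Lemma 1

Run all the scales. When $\hat F_M>2M$, the coordinator retires scale $M$ and informs every site. It outputs the estimate of the smallest active scale. Let $\mathcal G$ be the event that property 1 holds at every scale, in the runs without retirement.

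Work on $\mathcal G$. At the first time with $F\ge4M$ we have $F\le16M$, and so $\hat F_M\ge4M-M/4>2M$. Scale $M$ is therefore retired no later than this time. Consequently every active scale has a valid estimate. Scale $M$ costs no more than it would up to the last time with $F\le16M$, plus one broadcast.

A scale can be retired only when $F>2M-M/4>M$. Thus the largest scale is never retired. On a non-empty stream, the smallest active scale satisfies $M\le2F$, so its error is at most $\epsilon F$. Summing the costs over the $O(\log m)$ scales proves the lemma. $\square$

**Worst-case cost and private coins.** In all applications we make the total probability of the bad events at most $0.02$. We stop the protocol if its cost exceeds $20$ times the bound on $E[\mathrm{cost}\cdot\mathbf 1_{\mathcal G}]$. By Markov's inequality, the success probability is still at least $0.93$.

There are at most $(Dk+1)^m$ streams. Newman's argument [17] therefore replaces the shared randomness by a seed of $O(L)$ bits, losing $0.01$ in the success probability. Broadcasting the seed costs $\tilde O(k)$ bits.

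## Appendix B. Proof of Theorem 1

Fix a time $t$ with $F\le16M$. Given the $r_{ij}$, site $s$ has not reported $j$ with probability $\exp(-\sum_ir_{ij}A_t^s[i])$, independently of the other sites. Averaging over the $r_{ij}$ with (2) gives
$$\Pr(\text{nobody has reported }j)=E\,e^{-\sum_ir_{ij}A_t[i]}=e^{-F/(16M)}\ge1/e.$$

These events are independent over $j$. Take $K=O(\epsilon^{-2}\ln(m/\delta))$. By Hoeffding's inequality and a union bound over $t$, with probability $1-\delta$ we have $|U-e^{-F/(16M)}|\le\epsilon/128$ at all such times. The logarithm is $4$-Lipschitz on $[1/4,\infty)$, so (3) gives
$$|\hat F_M-F|\le16M\cdot4\cdot\frac{\epsilon}{128}=\frac{\epsilon M}2.$$

Let $F^s=\sum_if(A_t^s[i])$. The definition of $\kappa_f$ gives $\sum_sF^s\le\kappa_fF$. The expected number of reports up to time $t$ is therefore
$$K\sum_s\left(1-e^{-F^s/(16M)}\right)\le\frac{K\kappa_fF}{16M}\le K\kappa_f.$$
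Each report has $O(L)$ bits.

By concavity, an arrival increases $F$ by at most $f(1)=1$. Lemma 1 now applies with $B=\tilde O(\kappa_f/\epsilon^2)$. $\square$

## Appendix C. Proof of Theorem 2

Write $N=F_{(1)}$. Let $\eta=c\epsilon/\ln(m/\epsilon)$ for a small constant $c$.

**A Bernstein function for entropy.** Put $\tau_0=\eta/m$ and
$$f(x)=\int_{\tau_0}^\infty(1-e^{-\tau x})\,\tau^{-2}\,d\tau.$$
Substituting $u=\tau x$ and integrating by parts, with $a=\tau_0x$, gives
$$\frac{f(x)}x=\frac{1-e^{-a}}a+\int_a^\infty\frac{e^{-u}}u\,du.$$
The first term lies in $[1-a/2,\,1]$. The integral equals $\ln(1/a)-\gamma_e$ plus a number in $[0,a]$, where $\gamma_e$ is Euler's constant. Hence, for $1\le x\le m$,
$$\left|\frac{f(x)}x-\ln\frac1{\tau_0x}-1+\gamma_e\right|\le\eta.\tag{5}$$
In this range $1\le f(x)/x\le\ln(m/\eta)+1$. It follows that $\kappa_f\le\ln(m/\eta)+1$.

Consider any stream with total $R\ge1$ and entropy $H'$, and let $G$ be its $f$-statistic. Averaging (5) over its items gives
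$$\left|H'-\left(\frac GR-\ln\frac1{\tau_0R}-1+\gamma_e\right)\right|\le\eta.$$
Theorem 1, applied to $f/f(1)$ and to the identity function, monitors $G$ and $R$ within factors $1\pm\eta$. The cost is $\tilde O(k+1/\epsilon^2)$. These estimates determine $H'$ within $O(\eta\ln(m/\eta))$.

**Removing a dominant item.** To obtain relative error we treat one heavy item separately, as in [4, 6].

Each site reports its total whenever that total exceeds $1.05$ times its previous report. The sum $\tilde N$ of the latest reports satisfies $\tilde N\le N\le1.05\tilde N$. Start a new phase whenever $\tilde N$ exceeds $1.05$ times its value at the start of the current phase. There are $O(\log m)$ phases. If a phase starts at total $N_0$, then $N\le1.11N_0$ throughout it.

At the start of a phase, each site sends the counts of the items that make up at least one tenth of its data. Summing these reports underestimates each $A[i]$ by at most $N_0/10$. Let $i^*$ have the largest reported sum, and broadcast it. Every other item then has frequency at most $0.6N_0$. Throughout the phase,
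$$A[i]\le N-0.4N_0\le\tfrac23N\qquad(i\ne i^*).\tag{6}$$
All of this is deterministic and costs $\tilde O(k)$ bits in total.

In each phase, start the protocols for $G$ and $R$ afresh on the stream with $i^*$ deleted. The sites first replay their old items in a fixed order. Also monitor $N$ within a factor $1\pm\eta$.

If $R=0$, then its estimate is $0$, and we output $H=0$. Otherwise let $q=R/N\ge1/m$, and let $h$ be the binary entropy function. The grouping rule and (6) give
$$H=h(q)+qH',\qquad H\ge q\ln(3/2).$$
The estimate $\hat q=\min(1,\hat R/\hat N)$ satisfies $|\hat q-q|\le3\eta q$. Therefore
$$|h(\hat q)-h(q)|\le h(3\eta q)=O\!\left(\eta q\ln(m/\eta)\right).$$
Since $H'\le\ln m$, the output $h(\hat q)+\hat q\hat H'$ has error $O(\eta q\ln(m/\eta))$. For small enough $c$, this is at most $\epsilon H$.

Summing costs and failure probabilities over the phases changes only logarithmic factors. For additive error, replace $\epsilon$ by $\epsilon/\ln m$. $\square$

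## Appendix D. Proof of Lemma 2

Let $T_u=(\Pi,X_{<u},Y_{>u})$, and let $P_u$ be the conditional law of $(X_u,Y_u)$ given $T_u$. Define
$$\eta_u=\left(\sum_{x,y}\frac1{P_u(x,y)}\right)^{-1},\qquad h_u=\eta_u\,\frac{(-1)^{X_u+Y_u+1}}{P_u(X_u,Y_u)}.$$
Set both to zero if some value of $P_u$ vanishes.

**Step 1: orthogonality.** Condition on $(\Pi,X_{<u},Y_{\ge u})$. The joint law of $X_{\ge u}$ and $Y_{<u}$ is then proportional to
$$\Big[a_\pi(x)\prod_{v\ge u}\mu(x_v,y_v)\Big]\Big[b_\pi(y)\prod_{v<u}\mu(x_v,y_v)\Big].$$
This is a product, so the two blocks are independent. Hence the law of $X_u$ given $(\Pi,X_{<u},Y)$ is $P_u(\cdot\mid Y_u)$. Under this law, the contributions of $X_u=0$ and $X_u=1$ to the mean of $h_u$ cancel. Together with the symmetric argument, this proves
$$E[h_u\mid\Pi,X_{<u},Y]=0,\qquad E[h_u\mid\Pi,X,Y_{>u}]=0.\tag{7}$$

Write $\xi_v=X_v(1-Y_v)$. For $v>u$, both $h_v$ and $\xi_v$ are functions of $(\Pi,X,Y_{>u})$. For $v<u$, $\xi_v$ is a function of $(X_{<u},Y)$. By (7),
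$$E\,h_uh_v=E\,h_u\xi_v=0\qquad(u\ne v).$$
Direct computation gives $E\,h_u^2=E\,h_u\xi_u=E\,\eta_u$.

Let $h=\sum_uh_u$. By (7), $h$ is orthogonal to every function of $(\Pi,Y)$. Therefore
$$E\,h^2=E\big[h\,(Z-E[Z\mid\Pi,Y])\big]=\sum_uE\,\eta_u.$$
The Cauchy–Schwarz inequality now gives
$$E\,\mathrm{Var}(Z\mid\Pi,Y)\ge\sum_uE\,\eta_u.\tag{8}$$

**Step 2: one coordinate.** Let $Q_{xy}$ be the law of $T_u$ given $(X_u,Y_u)=(x,y)$. Since $\eta_u\ge\frac14\min P_u$,
$$E\,\eta_u\ge\frac{\mu_{\min}}4\sum_t\min_{x,y}Q_{xy}(t).$$
Summing out $X_{>u}$ and $Y_{<u}$ separately shows that $Q_{xy}(t)=p_x(t)q_y(t)$ for non-negative functions $p_x,q_y$. Pointwise,
$$\min_{x,y}p_xq_y\ge p_0q_1-(p_0-p_1)_+\,q_1-p_0\,(q_1-q_0)_+.$$
Let $d_u=\mathrm{TV}(Q_{01},Q_{11})$ and $d_u'=\mathrm{TV}(Q_{01},Q_{00})$. Summing over $t$ gives
$$E\,\eta_u\ge\frac{\mu_{\min}}4\,(1-d_u-d_u').\tag{9}$$

**Step 3: information.** Let $\bar Q$ be the law of $T_u$ given $Y_u=1$. By Pinsker's inequality and the triangle inequality,
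$$I(X_u;T_u\mid Y_u)\ge\frac\nu2\left[\mathrm{KL}(Q_{01}\|\bar Q)+\mathrm{KL}(Q_{11}\|\bar Q)\right]\ge\frac\nu2\,d_u^2.$$
Conditioning on $X_u=0$ gives $I(Y_u;T_u\mid X_u)\ge\frac\nu2d_u'^2$ in the same way.

The coordinates are independent, so $I(X_u;T_u\mid Y_u)\le I(X_u;\Pi\mid X_{<u},Y)$. By the chain rule, the right-hand sides sum to $I(X;\Pi\mid Y)\le\mathcal H(\Pi)$. The same holds with the roles of $X$ and $Y$ exchanged. Hence
$$\sum_u(d_u^2+d_u'^2)\le\frac{4\mathcal H(\Pi)}\nu,\qquad\text{so}\qquad\sum_u(d_u+d_u')\le2\sqrt{2N\mathcal H(\Pi)/\nu}.$$
Combining this with (8) and (9) proves the lemma. $\square$

## Appendix E. Proof of Theorem 3

**The term $k$.** Take the empty input as a base input; for entropy, take a single item at site 1. Compare it with the input in which an empty site $s$ also receives one new item. The correct answers differ, so the two runs differ with probability at least $0.8$.

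In the one-shot model, site $s$ must therefore be contacted on the base input with probability at least $0.8$. In monitoring, with that probability it is either contacted beforehand or speaks when its item arrives. On the stream that gives this item to every empty site, each of them then communicates with probability at least $0.8$. Both models require $\Omega(k)$ bits.

A monitoring protocol yields a one-shot protocol by feeding in the sites' data one site at a time. This costs a constant factor and $O(k)$ additional bits. For the same overhead, the possible transcripts on each channel can be made prefix-free. In view of the $\Omega(k)$ bound, it suffices to prove a lower bound of $\Omega(\kappa/\epsilon^2)$ for such one-shot protocols.

**The hard distribution.** Let $g(x)=f(yx)/f(y)$, so that $g(1)=1$ and $g(k)=k/\kappa$. Note that $\kappa\le k$. Set
$$\delta=2^{-20},\quad\gamma=\frac{\delta}{512},\quad\theta=\frac\gamma k,\quad\nu=\frac{\gamma\kappa}k,\quad N=\left\lfloor\frac1\gamma\Big(\frac\delta{32\epsilon}\Big)^2\right\rfloor,\quad\sigma^2=\gamma N.$$
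The constants in the theorem are chosen so that $\kappa\ge512/\delta$, $\sigma\ge1$, $D\ge N$ and $m\ge ykN$.

Draw $Y_1,\dots,Y_N$ independently with $\Pr(Y_u=1)=\nu$. Given $Y$, draw independent bits $X_u^s$, with mean $1/2$ if $Y_u=1$ and mean $\theta$ if $Y_u=0$. Site $s$ holds $yX_u^s$ copies of item $u$.

Write $S_u=\sum_sX_u^s$. After division by $f(y)$, the statistic is $F=\sum_ug(S_u)$. Define
$$Z_s=\sum_uX_u^s(1-Y_u),\qquad Z=\sum_sZ_s.$$

Reduce the protocol's failure probability to $\delta$ by a constant number of repetitions. Then fix its coins so that it fails with probability at most $\delta$ on this distribution. Let $\Pi=(\Pi_1,\dots,\Pi_k)$ be the channel transcripts, and let $B$ bound their total length.

**The transcript and $Y$ determine $Z$ accurately.** Let $G=F-Z$. Given $Y$, this is a sum of independent terms, one for each item.

- If $Y_u=0$, the term has absolute value at most $(S_u-1)_+$. Its second moment is at most $E\,S_u(S_u-1)\le\gamma^2$.
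- If $Y_u=1$, concavity gives $|g(S_u)-g(k/2)|\le(2g(k)/k)\,|S_u-k/2|$. Its variance is therefore at most $k/\kappa^2$.

Hence
$$E\,\mathrm{Var}(G\mid Y)\le N\gamma^2+N\nu k/\kappa^2=\sigma^2(\gamma+1/\kappa).$$
By Chebyshev's inequality, $|G-E[G\mid Y]|\le\sigma/16$ except with probability $\delta$.

Also $EF\le Nk\theta+N\nu g(k)=2\sigma^2$. By Markov's inequality, $\epsilon F\le2\epsilon\sigma^2/\delta\le\sigma/16$ except with probability $\delta$. Thus $\hat Z=\hat F-E[G\mid Y]$ is within $\sigma/8$ of $Z$, except with probability $3\delta$.

Given $Y$, the variable $Z$ is binomial with variance at most $\sigma^2$. Its fourth central moment is at most $4\sigma^4$. Let $\bar Z=E[Z\mid Y]$, and clip $\hat Z$ to the interval $\bar Z\pm32\sigma$.

If $Z$ lies in this interval, clipping does not increase the error and caps it at $64\sigma$. Otherwise the error is at most $2|Z-\bar Z|$, which contributes at most $16\sigma^2/32^2$ to the mean squared error. Therefore
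$$E\,\mathrm{Var}(Z\mid\Pi,Y)\le\sigma^2\left(\frac1{64}+3\delta\cdot64^2+\frac1{64}\right)<\frac{\sigma^2}{16}.\tag{10}$$

**A short transcript cannot do this.** For a deterministic protocol, fixing $\Pi$ restricts each input $X^s$ to a set that depends only on $\Pi_s$. The inputs are independent given $Y$, so they remain independent given $(\Pi,Y)$. Moreover, the law of $X^s$ given $(\Pi,Y)$ equals its law given $(\Pi_s,Y)$. It follows that
$$E\,\mathrm{Var}(Z\mid\Pi,Y)=\sum_sE\,\mathrm{Var}(Z_s\mid\Pi_s,Y).$$

A party who knows $Y$ can sample the other sites' inputs, and can then simulate those sites and the coordinator. Hence $(X^s,Y,\Pi_s)$ has the product form required by Lemma 2. The conditions on $\mu$ hold with $\mu_{\min}=\theta/2$. Since the transcripts are prefix-free, $\sum_s\mathcal H(\Pi_s)\le B$.

Lemma 2 and the Cauchy–Schwarz inequality give
$$E\,\mathrm{Var}(Z\mid\Pi,Y)\ge\frac\theta8\left(kN-2\sqrt{2kNB/\nu}\right).$$
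If $B\le kN\nu/32$, the right-hand side is at least $\theta kN/16=\sigma^2/16$. This contradicts (10). Therefore
$$B>\frac{kN\nu}{32}=\frac{\kappa\sigma^2}{32}=\Omega(\kappa/\epsilon^2).$$

**The two special cases.** For $f(x)=x^\alpha$, take $y=1$, which gives $\kappa=k^{1-\alpha}$. It remains to treat $k^{1-\alpha}<C$, and entropy.

Chakrabarti and Regev [5] proved that two parties need $\Omega(N)$ bits to distinguish $N$-bit strings at Hamming distance $d\ge N/2+\sqrt N$ from strings at distance $d\le N/2-\sqrt N$. Given such strings $w$ and $w'$, let one site hold the items $(u,w_u)$ and another the items $(u,w_u')$, for $u\le N$. Then
$$F_{(\alpha)}=2d+2^\alpha(N-d),\qquad H=\ln N+\frac dN\ln2.$$
Taking $N=\Theta(1/\epsilon^2)$ gives the bound $\Omega(1/\epsilon^2)$ for $F_{(\alpha)}$ and for additive entropy. For relative error in entropy, take $N=\Theta(1/(\epsilon\ln(1/\epsilon))^2)$. $\square$

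## Appendix F. Proof of Theorem 4

Constants in this proof may depend on $\alpha$. Fix a time with $F=F_{(\alpha)}\le16M$.

**One jump.** Consider an item with local frequencies $y_1,\dots,y_k$ and total $x$, and one of its jumps $\tau$. Put $u=\tau x$ and $v=zx\le u$.

Each $W=W_{i,\tau,a}$ is a product of $x$ independent factors, one for each arrival. The factor for a site's $c$th copy has mean $1-z$. Its second moment is
$$1-2z+z^2/\pi_c\le\exp\!\left(-z+z(kzc)^{-\beta}\right).$$
By comparison with an integral and then by concavity,
$$\sum_s\sum_{c\le y_s}z(kzc)^{-\beta}\le\frac{k^{-\beta}}{1-\beta}\sum_s(zy_s)^{1-\beta}\le\frac{v^{1-\beta}}{1-\beta}.$$
Thus
$$EW=e^{-u},\qquad EW^2\le\exp\!\left(-v+\frac{v^{1-\beta}}{1-\beta}\right).$$
The last expression is bounded over all $v\ge0$, and it is at most $1+O(u^{1-\beta})$ when $u\le1$. Hence
$$E(1-W)^2=1-2e^{-u}+EW^2=O\!\left(\min\{1,u^{1-\beta}\}\right).$$
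The $\ell$ copies are independent, so $V=\prod_a(1-W_{i,\tau,a})$ satisfies
$$EV=(1-e^{-u})^\ell,\qquad EV^2=O\!\left(\min\{1,u^{\ell(1-\beta)}\}\right).$$

**Accuracy.** By Campbell's formula, the estimator (4) has mean
$$\frac1{c_0}\sum_i\int_{\tau_0}^\infty\left(1-e^{-\tau A_t[i]}\right)^\ell\tau^{-1-\alpha}\,d\tau.$$
With lower limit $0$, this would equal $F$. The omitted part is $O(F(\tau_0m)^{\ell-\alpha})=O(F\epsilon/C)$, because $\ell-\alpha>1$.

The variance is
$$\frac1{\lambda c_0^2}\sum_i\int_{\tau_0}^\infty EV^2\,\tau^{-1-\alpha}\,d\tau=O(F/\lambda),$$
because $\ell(1-\beta)>\alpha$. For large $C$, Chebyshev's inequality gives $|\hat F_M-F|\le\epsilon M/2$ with probability at least $0.9$. The median of $O(\ln(m/\delta))$ independent copies satisfies property 1 of Lemma 1.

**Communication.** Since $z\le\tau$, a site with local frequency $y$ sends at most $\tau y\min\{1,(k\tau y)^\beta\}$ reports in expectation for each pair $(\tau,a)$. Substituting $w=k\tau y$,
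$$\int_0^\infty\tau y\min\{1,(k\tau y)^\beta\}\,\tau^{-1-\alpha}\,d\tau=k^{\alpha-1}y^\alpha\left(\frac1{1+\beta-\alpha}+\frac1{\alpha-1}\right).$$
Both denominators are positive. Since $\sum_sy_s^\alpha\le x^\alpha$, the expected total number of reports is
$$O(\lambda k^{\alpha-1}F)=O(k^{\alpha-1}/\epsilon^2).$$
A jump is named by its rank among the jumps of its item. Their number is Poisson with mean polynomial in $m/\epsilon$, so reports take $O(L)$ bits on average.

Finally, $F\le m^2$, and each arrival after the first multiplies $F$ by at most $2^\alpha<4$. Lemma 1 completes the proof. $\square$
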